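\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[On the diameter of the space of incompressible flows]{On the diameter of the space of incompressible flows: an exchange approach}
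\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Brenier's least action problem for incompressible flows on an interval and ask which rearrangement of the fluid is the most expensive. Exchanging pieces of trajectories changes neither the total density nor the action. From this we deduce that the least action is monotone in the Bruhat order of the endpoint data. We then show that the reversal of the interval is the unique farthest point from the identity, compute the diameter in every $L^p$ metric with $1<p<\infty$, and determine the deficit of any other rearrangement up to constant factors. For $p=2$ this answers a question of Rahman, Vir\'ag and Vizer on the diameter of permuton space. In higher dimensions we obtain the asymptotically exact diameter of long boxes and, for every box, upper and lower bounds whose ratio is below $1.1$.
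\end{abstract}

\maketitle

\section{Introduction}

Let $I=[-1,1]$, let $\lambda$ be the uniform probability measure on $I$, and fix $1<p<\infty$. A \emph{permuton} is a probability measure $\gamma$ on $I\times I$ whose two marginals are $\lambda$. We are concerned with the least action problem
\begin{equation}\label{LA}
\cE_p(\gamma):=\inf\left\{\E\int_0^1|\dot\omega(t)|^p\dd t\ :\ \omega(t)\sim\lambda\ \text{for all }t,\quad (\omega(0),\omega(1))\sim\gamma\right\},\tag{LA$_p$}
\end{equation}
where $\omega$ ranges over random continuous paths in $I$. The first constraint expresses incompressibility. The second prescribes where the particles have to go.

For $p=2$ this is Brenier's relaxation \cite{Bre89} of Arnold's geodesic problem for ideal fluids \cite{Arn}. If $g_0,g_1$ are measure-preserving maps of $I$, their relaxed distance is $\cE_p(\gamma)^{1/p}$, where $\gamma$ is the joint law of $(g_0,g_1)$. Finding the diameter in this distance therefore means maximizing $\cE_p$.

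Let $\id$ and $\rev$ denote the laws of $(a,a)$ and $(a,-a)$ for $a\sim\lambda$. It is known that $\cE_2(\rev)=\pi^2/3$, and that the minimizer is a random sine curve, the \emph{Archimedean process} \cite{Bre89,BFS,RVV}. Under the heading ``Diameter of permuton space'', Rahman, Vir\'ag and Vizer \cite[Question 1.2]{RVV} ask how the least energy needed to reach an arbitrary permuton from $\id$ compares with the energy needed to reach $\rev$.

The purpose of this paper is to answer that question. We write $(a,b)$ for a point of $I\times I$ and set
\[
C_\gamma(x,y):=\gamma(a\le x,\ b\le y),\qquad h_\gamma(x):=C_\gamma(x,-x).
\]
The function $h_\gamma$ is nonnegative, and it vanishes identically only for $\gamma=\rev$. Our results are the following, with pointers to the detailed statements.

\begin{theorem}[Ordering property: Theorem \ref{thm:order}]\label{intro:1}
If two permutons satisfy $C_\gamma\ge C_{\gamma'}$ on $I\times I$, then $\cE_p(\gamma)\le\cE_p(\gamma')$.
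\end{theorem}

\begin{theorem}[The diameter: Theorem \ref{thm:main}, Corollary \ref{cor:RVV}]\label{intro:2}
We have
\[
\max_\gamma\cE_p(\gamma)=\frac{p-1}{p+1}\left(\frac{2\pi}{p\sin(\pi/p)}\right)^p,
\]
and $\rev$ is the only maximizer. For $p=2$ every permuton satisfies
\begin{equation}\label{eq:stab2}
\frac\pi4\int_I\sqrt{1-x^2}\,h_\gamma(x)\dd x\ \le\ \frac{\pi^2}{3}-\cE_2(\gamma)\ \le\ 4\pi\int_I\sqrt{1-x^2}\,h_\gamma(x)\dd x .
\end{equation}
In the Wasserstein metric of \cite{RVV}, every permuton other than $\rev$ can be reached from $\id$ with energy strictly below that of the Archimedean path.
\end{theorem}

\begin{theorem}[Boxes: Theorem \ref{thm:box}]\label{intro:3}
Let $p=2$ and $Q_L=\prod_{i=1}^d[-L_i,L_i]$, with $L=(L_1,L')$. The relaxed diameter of $Q_L$ satisfies
\[
\frac{\pi}{\sqrt3}|L|\le\diam(Q_L)\le\min\left\{\frac{\pi}{\sqrt3}L_1+2\kappa|L'|,\ 2\kappa|L|\right\},\qquad \kappa:=\sqrt{\frac{\pi^2-4}{6}} .
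\]
In particular $\diam(Q_L)/L_1\to\pi/\sqrt3$ as $|L'|/L_1\to0$.
\end{theorem}

\begin{remark}
The question in \cite{RVV} is worded with ``at least'', whereas the inequality that bounds a diameter is the opposite one. Theorem \ref{intro:2} settles it under either reading. For comparison of the constants in Theorem \ref{intro:3}, note that $\pi/\sqrt3\approx1.814$ and $2\kappa\approx1.978$.
\end{remark}

We now describe the earlier work. Shnirelman \cite{Shn85} proved that the group of volume-preserving diffeomorphisms of a cube has finite diameter in dimension $d\ge3$. In the plane the diameter is infinite \cite{ER}, while the relaxed diameter is finite in every dimension \cite{Bre89,AF}. The best explicit bound known to us is the one in \cite{Shn94} (see also \cite[Chapter IV]{AK}). It comes from a construction with generalized flows, and for $[-1,1]^d$ with normalized volume it reads $4\sqrt{d/3}\approx2.309\sqrt d$. For $d=1$ that construction gives $\cE_2\le16/3$. Comparisons between such distances and the size of the displacement are studied in \cite{Shn94,SZ1,SZ2}. To our knowledge, the exact diameter had not been determined for any bounded Euclidean domain.

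Problem \eqref{LA} describes three-dimensional rearrangements that act on a single coordinate \cite{Bre13}. It also arises in the theory of large permutations, for which we refer to \cite{BFW}. The Archimedean process is the limit of random sorting networks \cite{Dau}, and the quadratic action governs large deviations of the interchange process \cite{KV}. The closest results to ours are those of \cite{Bre89,BFS,RVV}, which identify the minimizer for the single datum $\rev$.

\medskip
\noindent{\it Difficulties and ingredients}
\smallskip

The function $\cE_p$ is convex, so its maximum is not given by a first order condition. The known upper bounds send each particle through an independent intermediate position. This cannot be sharp, because the minimizer for $\cE_2(\rev)$ is unique and its midpoint is not independent of its starting point.

Our starting point is an argument of Kim and M\'esz\'aros \cite[Proposition 4.1]{KM} for cross-diffusion systems. They exchange equal masses between two species. The total density, and hence the pressure energy, is unaffected, and they conclude that minimizers keep the species ordered. We take as species the groups of particles with a given origin and destination, and we carry out the exchange along whole trajectories. The total density is again unaffected, so incompressibility is preserved. The action is preserved too, while the endpoint law becomes more ordered. We show that every more ordered law can be reached in this way.

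The minimum and maximum of two paths are familiar from Aubry--Mather theory \cite{Ban}. The combinatorial part of our argument is a version of the classical characterizations of the Bruhat order \cite[Section 2.1]{BB} and of the concordance order \cite{Tch}.

An exchange never lowers the action, so strict inequalities need a second construction. We keep the particles at rest until a space-time front reaches them. The resulting flow is exactly incompressible, and the action saved is explicit. The front is chosen according to $h_\gamma$.

\medskip
\noindent{\it Organization of the paper}
\smallskip

Section \ref{sec:order} introduces the exchange and proves the ordering property. In Section \ref{sec:diam} we solve \eqref{LA} for the reversal, prove the two-sided estimate, and translate it to the setting of \cite{RVV}. Section \ref{sec:box} treats boxes and lists what is left open. Appendix \ref{app} contains the combinatorial lemma.

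\section{Incompressible flows and properties of the least action}\label{sec:order}

\subsection{Setting and notations}
Let $\cC:=C([0,1];I)$, with the uniform topology. We set $\cA_p(\omega):=\int_0^1|\dot\omega|^p\dd t$ if $\omega\in W^{1,p}(0,1)$, and $\cA_p(\omega):=+\infty$ otherwise. A \emph{flow} is a Borel probability measure $\eta$ on $\cC$ under which $\omega(t)$ has law $\lambda$ for every $t$. Its \emph{action} is $\cA_p(\eta):=\int\cA_p\dd\eta$. Its \emph{endpoint law} $\gamma_\eta$ is the law of $(\omega(0),\omega(1))$.

\begin{lemma}\label{lem:compact}
For $M<\infty$, the set of flows with $\cA_p(\eta)\le M$ is compact for the narrow topology. On this set the map $\eta\mapsto C_{\gamma_\eta}(x,y)$ is continuous for each $(x,y)$.
\end{lemma}

\begin{proof}
The function $\cA_p$ is lower semicontinuous on $\cC$, with compact sublevel sets. Hence the set is tight and the bound on the action passes to limits. So do the marginal constraints. The boundary of $\{\omega(0)\le x,\ \omega(1)\le y\}$ is negligible for every flow, which gives the continuity.
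\end{proof}

In particular, the infimum in \eqref{LA} is attained whenever it is finite.

Since the marginals of a permuton are uniform, $C_\gamma$ is nondecreasing and $\frac12$-Lipschitz in each variable, and
\begin{equation}\label{eq:quadrant}
\gamma(a>x,\ b>y)=C_\gamma(x,y)-\frac{x+y}{2}.
\end{equation}

\begin{definition}
We write $\gamma\preceq\gamma'$ if $C_\gamma\ge C_{\gamma'}$ on $I\times I$.
\end{definition}

This is the continuum version of the Bruhat order on permutations. By \eqref{eq:quadrant} we have $C_\gamma(x,y)\ge\frac12(x+y)_+=C_\rev(x,y)$, so $\gamma\preceq\rev$ for every $\gamma$.

\begin{lemma}\label{lem:h}
The function $h_\gamma$ is $\frac12$-Lipschitz and satisfies $0\le h_\gamma(x)\le\frac12(1-|x|)$. For every continuous $w\ge0$ on $I$,
\begin{equation}\label{eq:layer}
\int\Big|\int_{-b}^{a}w(x)\dd x\Big|\dd\gamma(a,b)=2\int_Iw\,h_\gamma\dd x .
\end{equation}
In particular, $h_\gamma\equiv0$ if and only if $\gamma=\rev$.
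\end{lemma}

\begin{proof}
When $x$ increases, the two arguments of $C_\gamma(x,-x)$ move in opposite directions. This gives the Lipschitz constant. The upper bound follows because $h_\gamma(\pm1)=0$.

By \eqref{eq:quadrant}, each of the events $\{a\le x\le-b\}$ and $\{-b<x<a\}$ has probability $h_\gamma(x)$. Fubini's theorem gives \eqref{eq:layer}. Taking $w=1$ yields $\int|a+b|\dd\gamma=2\int_I h_\gamma\dd x$, and the last assertion follows.
\end{proof}

\subsection{Exchange of trajectories}
For $\omega,\omega'\in\cC$, we denote the pointwise minimum and maximum by $\omega\wedge\omega'$ and $\omega\vee\omega'$.

\begin{lemma}\label{lem:exchange}
Let $\eta$ be a flow of finite action. Let $B_1,B_2\subset\cC$ be disjoint Borel sets, and let $0<\delta\le\min\{\eta(B_1),\eta(B_2)\}$. Set $\eta_i:=\eta(\,\cdot\,|B_i)$, and let $\eta^\wedge,\eta^\vee$ be the laws of $\omega\wedge\omega'$ and $\omega\vee\omega'$ under $\eta_1\otimes\eta_2$. Then
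\[
\tilde\eta:=\eta-\delta(\eta_1+\eta_2)+\delta(\eta^\wedge+\eta^\vee)
\]
is a flow, and $\cA_p(\tilde\eta)=\cA_p(\eta)$.
\end{lemma}

\begin{proof}
By the choice of $\delta$, $\tilde\eta$ is a probability measure. At each time, the values of $\omega\wedge\omega'$ and $\omega\vee\omega'$ are those of $\omega$ and $\omega'$, possibly in the other order. Hence $\eta^\wedge+\eta^\vee$ and $\eta_1+\eta_2$ have the same one-time marginals.

If $\omega,\omega'\in W^{1,p}$, then their minimum and maximum belong to $W^{1,p}$. At almost every time their derivatives are $\dot\omega$ and $\dot\omega'$, in some order. Therefore
\[
\cA_p(\omega\wedge\omega')+\cA_p(\omega\vee\omega')=\cA_p(\omega)+\cA_p(\omega').
\]
Integrating against $\eta_1\otimes\eta_2$ concludes the proof.
\end{proof}

\subsection{Ordering property of the least action}

\begin{theorem}\label{thm:order}
Let $\eta'$ be a flow of finite action and let $\gamma\preceq\gamma_{\eta'}$ be a permuton. Then there is a flow $\eta$ with $\gamma_\eta=\gamma$ and $\cA_p(\eta)\le\cA_p(\eta')$. Consequently, $\gamma\preceq\gamma'$ implies $\cE_p(\gamma)\le\cE_p(\gamma')$.
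\end{theorem}

\begin{proof}
Fix $K\ge2$. Set $x_m:=-1+2m/K$ for $0\le m\le K$, and $I_m:=(x_{m-1},x_m]$ for $1\le m\le K$. Let $\cK$ be the set of flows $\eta$ such that
\[
\cA_p(\eta)\le\cA_p(\eta')\qquad\text{and}\qquad C_{\gamma_\eta}(x_m,x_n)\le C_\gamma(x_m,x_n)\quad\text{for }0\le m,n\le K .
\]
This set contains $\eta'$, and it is compact by Lemma \ref{lem:compact}. By the same lemma, some $\eta_K\in\cK$ maximizes $\sum_{m,n}C_{\gamma_\eta}(x_m,x_n)$ over $\cK$. Define
\[
D(m,n):=C_\gamma(x_m,x_n)-C_{\gamma_{\eta_K}}(x_m,x_n)\ge0 .
\]

\emph{Claim: $D\equiv0$.}

Suppose not. Both permutons have the same marginals, so $D(m,n)=0$ when $m$ or $n$ belongs to $\{0,K\}$. The mixed difference \eqref{eq:mixed} of $D$ is
\[
\partial D(m,n)=\gamma(I_m\times I_n)-\gamma_{\eta_K}(I_m\times I_n).
\]
Lemma \ref{lem:array} gives indices $i<j$ and $k<l$ with $\partial D(i,l)<0$ and $\partial D(j,k)<0$, such that $D>0$ on
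\[
R:=\{(m,n):\ i\le m<j,\ k\le n<l\}.
\]
It follows that the disjoint sets
\[
B_1:=\{\omega(0)\in I_i,\ \omega(1)\in I_l\},\qquad B_2:=\{\omega(0)\in I_j,\ \omega(1)\in I_k\}
\]
have positive $\eta_K$-measure. Apply Lemma \ref{lem:exchange} to $\eta_K$ with
\[
\delta:=\min\big\{\eta_K(B_1),\ \eta_K(B_2),\ \min_RD\big\}>0 .
\]
If $\omega\in B_1$ and $\omega'\in B_2$, then the endpoints of $\omega\wedge\omega'$ lie in $I_i\times I_k$, and those of $\omega\vee\omega'$ lie in $I_j\times I_l$. So the exchange changes $C_{\gamma_{\eta_K}}(x_m,x_n)$ by
\[
\delta\,(\one_{m\ge i}-\one_{m\ge j})(\one_{n\ge k}-\one_{n\ge l})=\delta\,\one_R(m,n).
\]
The new flow has the same action, and $\delta\le\min_RD$, so it belongs to $\cK$. It has a strictly larger sum than $\eta_K$. This contradiction proves the claim.

By the claim and the Lipschitz bounds, $|C_{\gamma_{\eta_K}}-C_\gamma|\le2/K$ on $I\times I$. By Lemma \ref{lem:compact}, a subsequence of $(\eta_K)$ converges as $K\to\infty$ to a flow $\eta$ with $\cA_p(\eta)\le\cA_p(\eta')$ and $C_{\gamma_\eta}=C_\gamma$. Thus $\gamma_\eta=\gamma$.
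\end{proof}

\section{The diameter in one space dimension}\label{sec:diam}

Theorem \ref{thm:order} already shows that $\cE_p(\gamma)\le\cE_p(\rev)$ for all $\gamma$. In this section we compute the right-hand side and estimate the difference. We use the constants
\[
V:=\frac{2\pi}{p\sin(\pi/p)}>2,\qquad\Lambda_p:=\frac{p-1}{p+1}V^p .
\]
Euler's formula for the Beta function gives, for $\rho>0$,
\begin{equation}\label{eq:beta}
\int_0^\rho(\rho^p-u^p)^{-1/p}\dd u=\frac V2,\qquad\int_0^\rho(\rho^p-u^p)^{1-1/p}\dd u=\frac{p-1}{2p}V\rho^p .
\end{equation}
For $|x|\le A\le1$ and for $x\in I$ respectively, define
\[
r_A(x):=V(A^p-|x|^p)^{1/p},\qquad r(x):=r_1(x),\qquad\sigma(x):=\int_0^x\frac{\mathrm{d}u}{r(u)} .
\]
By \eqref{eq:beta}, $\sigma$ is an increasing homeomorphism of $I$ onto $[-\frac12,\frac12]$. When $p=2$ we have $V=\pi$, $\Lambda_2=\pi^2/3$ and $r(x)=\pi\sqrt{1-x^2}$.

\subsection{The reversal flow}
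Let $S:=\sigma^{-1}$ on $[-\frac12,\frac12]$, and extend it to $\mathbb R$ by $S(t+1)=-S(t)$. Up to scaling, this is the generalized sine function of \cite{Lin}. It is of class $C^1$ and satisfies $|\dot S|=r(S)$.

Let $U$ and $\xi$ be independent and uniform on $(0,1)$ and $(0,2)$ respectively. Set
\begin{equation}\label{eq:process}
X(t):=A\,S(t+\xi),\qquad A:=(1-U^p)^{1/p}.
\end{equation}
For $p=2$ this is the Archimedean process. We have $|X|\le A<1$ and $|\dot X|=r_A(X)\le r(X)$. Therefore
\begin{equation}\label{eq:speed}
|\sigma(X(t))-\sigma(X(s))|\le|t-s|\qquad\text{for all }s,t .
\end{equation}

\begin{lemma}\label{lem:reversal}
The law of $X$ is a flow with endpoint law $\rev$ and action $\Lambda_p$. For every $t$ and every bounded Borel function $\varphi$,
\begin{equation}\label{eq:energy}
\E\big[|\dot X(t)|^p\varphi(X(t))\big]=\frac{p-1}{2p}\int_Ir^p\varphi\dd x .
\end{equation}
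\end{lemma}

\begin{proof}
Clearly $X(1)=-X(0)$. During one period, which has length $2$, the path crosses $(-A,A)$ twice with speed $r_A$. So, given $A$, the variable $X(t)$ has density $1/r_A$ on $(-A,A)$.

Fix $x\in(-1,1)$ and set $\rho:=r(x)/V$. Then $|x|<A$ if and only if $U<\rho$, and in that case $r_A(x)=V(\rho^p-U^p)^{1/p}$. By \eqref{eq:beta},
\[
\E\big[\one_{|x|<A}\,r_A(x)^{-1}\big]=\frac12,\qquad\E\big[\one_{|x|<A}\,r_A(x)^{p-1}\big]=\frac{p-1}{2p}\,r(x)^p .
\]
The first identity says that $X(t)\sim\lambda$. The second is \eqref{eq:energy}. Taking $\varphi=1$ and using $\int_Ir^p\dd x=\frac{2p}{p+1}V^p$ gives the action.
\end{proof}

\subsection{A lower bound on the least action}
The next estimate rests on a generalized Wirtinger inequality (compare \cite{DGS}), in which we keep track of the endpoints.

\begin{proposition}\label{prop:lower}
For every permuton $\gamma$,
\[
\cE_p(\gamma)\ge\Lambda_p-2p\int_Ir^{p-1}h_\gamma\dd x .
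\]
\end{proposition}

\begin{proof}
Let $\omega\in\cC$ have finite action. Set $a:=\omega(0)$, $b:=\omega(1)$ and $A:=\max|\omega|$. Young's inequality gives
\begin{equation}\label{eq:young}
|\dot\omega|^p+(p-1)V^p(A^p-|\omega|^p)\ge p\,r_A(\omega)^{p-1}|\dot\omega| .
\end{equation}
The function $F(x):=\int_0^xr_A^{p-1}\dd u$ is odd and nondecreasing on $[-A,A]$. By \eqref{eq:beta}, $2pF(A)=(p-1)V^pA^p$.

The path goes from $a$ to $b$ through $A$ or through $-A$. In either case, the total variation of $F\circ\omega$ is at least
\[
2F(A)-|F(a)+F(b)|\ \ge\ 2F(A)-\Big|\int_{-b}^ar^{p-1}\dd x\Big| .
\]
Now integrate \eqref{eq:young} in time. The terms containing $A^p$ cancel, and we obtain
\[
\cA_p(\omega)\ge(p-1)V^p\int_0^1|\omega|^p\dd t-p\,\Big|\int_{-b}^ar^{p-1}\dd x\Big| .
\]
Integrate this against a flow with endpoint law $\gamma$. Since $\int|x|^p\dd\lambda=1/(p+1)$, the result follows from \eqref{eq:layer}.
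\end{proof}

\subsection{Keeping the particles at rest ahead of a front}
We now modify $X$ by removing all motion from the region $\{t<\tau(x)\}$ of space-time.

\begin{lemma}\label{lem:front}
Let $0<\theta<1$, and let $\tau:I\to[0,1)$ satisfy
\begin{equation}\label{eq:front}
|\tau(x)-\tau(x')|\le\theta\,|\sigma(x)-\sigma(x')|\qquad\text{for all }x,x'\in I .
\end{equation}
Then there is a flow $\tilde\eta$ with
\begin{equation}\label{eq:saved}
\cA_p(\tilde\eta)=\Lambda_p-\frac{p-1}{2p}\int_I\tau\,r^p\dd x .
\end{equation}
Its endpoint law $\tilde\gamma$ satisfies
\begin{equation}\label{eq:newlaw}
\begin{aligned}
\tilde\gamma(a\le x,\ b\le y)&=\PP\big(X(\tau(x))\le x,\ X(0)\ge-y\big),\\
\tilde\gamma(a>x,\ b>y)&=\PP\big(X(\tau(x))>x,\ X(0)<-y\big).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:speed} and \eqref{eq:front}, the function $t\mapsto t-\tau(X(t))$ is continuous and strictly increasing. It is nonpositive at $0$ and positive at $1$. So it has a unique zero $T\in[0,1)$, and
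\begin{equation}\label{eq:T}
T=\tau(X(T)),\qquad\{T\le t\}=\{\tau(X(t))\le t\}.
\end{equation}
For the same reason, $x\mapsto\sigma(x)-\sigma(X(\tau(x)))$ is strictly increasing. It vanishes at $x=X(T)$. Hence
\begin{equation}\label{eq:hit}
\{X(T)\le x\}=\{X(\tau(x))\le x\}\qquad\text{for every }x\in I .
\end{equation}
The time $\tau(x)$ is deterministic, so the right-hand event has probability $\lambda([-1,x])$. Thus $X(T)\sim\lambda$.

Let $\tilde\eta$ be the law of $\tilde X(t):=X(\max\{t,T\})$. For a bounded Borel function $\varphi$, \eqref{eq:T} gives
\[
\E\,\varphi(\tilde X(t))=\E\big[\varphi(X(t))\one_{\tau(X(t))\le t}\big]+\E\big[\varphi(X(T))\one_{\tau(X(T))>t}\big]=\int\varphi\dd\lambda .
\]
So $\tilde\eta$ is a flow. By \eqref{eq:T} and \eqref{eq:energy},
\[
\Lambda_p-\cA_p(\tilde\eta)=\int_0^1\E\big[|\dot X(t)|^p\one_{t<\tau(X(t))}\big]\dd t=\frac{p-1}{2p}\int_I\tau\,r^p\dd x .
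\]
Finally, the endpoints of $\tilde X$ are $X(T)$ and $-X(0)$. So \eqref{eq:newlaw} follows from \eqref{eq:hit}.
\end{proof}

\subsection{Characterization of the farthest permuton}

\begin{theorem}\label{thm:main}
For every $1<p<\infty$ and every permuton $\gamma$,
\begin{equation}\label{eq:main}
\frac{p-1}{2p}\int_Ir^{p-1}h_\gamma\dd x\ \le\ \Lambda_p-\cE_p(\gamma)\ \le\ 2p\int_Ir^{p-1}h_\gamma\dd x .
\end{equation}
In particular $\cE_p(\gamma)\le\Lambda_p$, with equality if and only if $\gamma=\rev$.
\end{theorem}

\begin{proof}
The second inequality is Proposition \ref{prop:lower}. To prove the first, write $h:=h_\gamma$ and fix $0<\theta<1$. Define
\[
\tau(x):=\theta\,\frac{h(x)}{r(x)}\quad\text{for }|x|<1,\qquad\tau(\pm1):=0 .
\]

\emph{Claim 1: $\tau$ satisfies the assumptions of Lemma \ref{lem:front}.}

Lemma \ref{lem:h} and the inequality $1-|x|^p\ge1-|x|$ give $0\le\tau(x)\le(1-|x|)^{1-1/p}/(2V)$. So $\tau$ is continuous on $I$ and takes values in $[0,1)$. It is locally Lipschitz in $(-1,1)$, where
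\[
\frac{|r'(x)|}{r(x)}=\frac{|x|^{p-1}}{1-|x|^p}\le\frac1{1-|x|} .
\]
Using Lemma \ref{lem:h} again, we find almost everywhere
\[
|\tau'|\le\frac\theta r\Big(|h'|+h\,\frac{|r'|}{r}\Big)\le\frac\theta r=\theta\sigma' .
\]
This proves \eqref{eq:front}.

\emph{Claim 2: for every $x\in I$,}
\begin{equation}\label{eq:reach}
\sigma(x-2h(x))\le\sigma(x)-\tau(x),\qquad\sigma(x)+\tau(x)\le\sigma(x+2h(x)).
\end{equation}

This is trivial at $x=\pm1$, so let $|x|<1$. The interval $J:=[x-2h(x),x+2h(x)]$ is contained in $I$. The function $r^p$ is concave and nonnegative on $I$. Hence, for $z\in J$,
\[
r(z)^p\le r(z)^p+r(2x-z)^p\le2r(x)^p .
\]
In particular $r\le2r(x)$ on $J$. So $\sigma$ increases by at least $h(x)/r(x)\ge\tau(x)$ on each half of $J$, which is \eqref{eq:reach}.

Let $\tilde\eta$ and $\tilde\gamma$ be given by Lemma \ref{lem:front}.

\emph{Claim 3: $\gamma\preceq\tilde\gamma$.}

By \eqref{eq:speed} and \eqref{eq:reach}, the inequality $X(\tau(x))\le x$ implies $X(0)\le x+2h(x)$. Likewise, $X(\tau(x))>x$ implies $X(0)>x-2h(x)$. Since $X(0)\sim\lambda$, \eqref{eq:newlaw} yields
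\[
C_{\tilde\gamma}(x,y)\le\Big(h(x)+\frac{x+y}2\Big)_+,\qquad\tilde\gamma(a>x,\ b>y)\le\Big(h(x)-\frac{x+y}2\Big)_+ .
\]
On the other hand, $C_\gamma(x,y)$ and $\gamma(a>x,\ b>y)$ are nonnegative and $\frac12$-Lipschitz in $y$. Both equal $h(x)$ at $y=-x$. So both are at least $(h(x)-\frac12|x+y|)_+$.

If $x+y\le0$, we conclude that $C_{\tilde\gamma}(x,y)\le C_\gamma(x,y)$. If $x+y\ge0$, we conclude that $\tilde\gamma(a>x,\ b>y)\le\gamma(a>x,\ b>y)$, which is the same inequality by \eqref{eq:quadrant}. The claim is proved.

Theorem \ref{thm:order} and \eqref{eq:saved} now give
\[
\cE_p(\gamma)\le\cA_p(\tilde\eta)=\Lambda_p-\theta\,\frac{p-1}{2p}\int_Ir^{p-1}h\dd x .
\]
Letting $\theta\to1$ proves \eqref{eq:main}. The last assertion follows from Lemma \ref{lem:h}, because $r>0$ on $(-1,1)$.
\end{proof}

For $p=2$, estimate \eqref{eq:main} is exactly \eqref{eq:stab2}.

\subsection{Paths in the space of permutons}
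In \cite{RVV} the set of permutons carries the quadratic Wasserstein distance $W_2$ of the Euclidean square $I\times I$. The energy of a path $(\mu(t))_{t\in[0,1]}$ of permutons is
\[
\sup_{0=t_0<\dots<t_n=1}\ \sum_{i=1}^n\frac{W_2^2(\mu(t_{i-1}),\mu(t_i))}{t_i-t_{i-1}} .
\]
Let $\cW(\gamma)$ be the least energy of a path from $\id$ to $\gamma$. The Archimedean path joins $\id$ to $\rev$ and has energy $\pi^2/6$ \cite[Theorem 3]{RVV}.

We use the following realization result \cite[Theorem 5]{RVV}. A path of finite energy is the family of one-time laws of a continuous process $Z$ in $I\times I$ for which $\E\int_0^1|\dot Z|^2\dd t$ equals that energy.

\begin{corollary}\label{cor:RVV}
For every permuton, $\cW(\gamma)=\frac12\cE_2(\gamma)$. Hence $\cW(\gamma)\le\pi^2/6$, with equality only for $\gamma=\rev$.
\end{corollary}

\begin{proof}
Let $\omega$ be optimal for $\cE_2(\gamma)$, and set $Z(t):=\big(\omega(\frac{1-t}2),\omega(\frac{1+t}2)\big)$. The laws of $Z(t)$ form a path of permutons from $\id$ to $\gamma$. By the Cauchy--Schwarz inequality, its energy is at most $\E\int_0^1|\dot Z|^2\dd t=\frac12\cE_2(\gamma)$.

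Conversely, let $Z=(Z_1,Z_2)$ realize a path of finite energy from $\id$ to $\gamma$. Then $Z_1(0)=Z_2(0)$ almost surely. Set $\omega(t):=Z_1(1-2t)$ for $t\le\frac12$, and $\omega(t):=Z_2(2t-1)$ for $t\ge\frac12$. This defines a flow with endpoint law $\gamma$ and action $2\,\E\int_0^1|\dot Z|^2\dd t$. So $\cW(\gamma)=\frac12\cE_2(\gamma)$, and Theorem \ref{thm:main} gives the rest.
\end{proof}

\section{Boxes in general dimension}\label{sec:box}

\subsection{Bounds on the diameter}
In this section $p=2$. Flows in $Q_L$ are defined as before, using the normalized volume and the Euclidean norm. We let $\diam(Q_L)$ be the supremum of the square root of the least action over all endpoint laws with uniform marginals.

Besides Theorem \ref{thm:main}, we use the device of an independent intermediate position from \cite{Bre89,Shn94}. We implement it on a sphere.

\begin{lemma}\label{lem:mix}
There is a flow on $I$ with endpoint law $\lambda\otimes\lambda$ and action $\kappa^2=(\pi^2-4)/6$.
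\end{lemma}

\begin{proof}
Join two independent uniform points of the unit sphere in $\mathbb R^3$ by the shortest arc, traversed at constant speed in unit time. The law of this random arc is invariant under rotations. So its position is uniform on the sphere at every time, and by Archimedes' theorem its third coordinate has law $\lambda$.

This coordinate has independent endpoints. By rotation invariance, its action is one third of the mean squared length of the arc, that is, $\frac13\cdot\frac12\int_0^\pi u^2\sin u\dd u=\kappa^2$.
\end{proof}

\begin{theorem}\label{thm:box}
For $d\ge1$ and $L=(L_1,L')\in(0,\infty)^d$,
\[
\frac{\pi}{\sqrt3}|L|\le\diam(Q_L)\le\min\left\{\frac{\pi}{\sqrt3}L_1+2\kappa|L'|,\ 2\kappa|L|\right\}.
\]
\end{theorem}

\begin{proof}
Consider a flow that sends each point $a$ to $-a$. Its $i$-th coordinate, divided by $L_i$, is a flow on $I$ with endpoint law $\rev$. So the action is at least $\frac{\pi^2}3|L|^2$, which gives the lower bound.

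For the upper bounds we use concatenation. Suppose that consecutive terms of a finite sequence of random points are joined by flows with actions $\alpha_k^2$. Sample each flow conditionally on its endpoints, and run the flows one after another, for times proportional to $\alpha_k$. The result is a flow with action $(\sum_k\alpha_k)^2$.

Let $(a,b)$ have the prescribed endpoint law. Let $y$ be uniform in $Q_L$ and independent of $(a,b)$. A product of rescaled copies of the flow in Lemma \ref{lem:mix} joins $a$ to $y$ with action $\kappa^2|L|^2$. The same holds for $y$ and $b$. This gives the bound $2\kappa|L|$.

For the other bound, write $a=(a_1,a')$, and similarly for $b$ and $y$. We use the three stages
\[
(a_1,a')\longrightarrow(a_1,y')\longrightarrow(b_1,y')\longrightarrow(b_1,b').
\]
In the first stage $a_1,a',y'$ are independent. We keep $a_1$ fixed and apply Lemma \ref{lem:mix} to the other coordinates. This is a flow with action $\kappa^2|L'|^2$. The third stage is identical, because $b_1,b',y'$ are independent.

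In the second stage $y'$ is independent of $(a_1,b_1)$. We keep $y'$ fixed and move the first coordinate by an optimal one-dimensional flow, independent of $y'$. By Theorem \ref{thm:main}, the action is at most $\frac{\pi^2}3L_1^2$. Concatenating the three stages completes the proof.
\end{proof}

\begin{remark}
For a cube of dimension $d\ge3$, the relaxed distance between two volume-preserving diffeomorphisms coincides with Arnold's distance \cite{Shn94,AF}. So for the unit cube, Theorem \ref{thm:box} lowers Shnirelman's bound on the diameter of that group from $2\sqrt{d/3}\approx1.155\sqrt d$ to $\kappa\sqrt d\approx0.989\sqrt d$.
\end{remark}

\subsection{Discussion on the remaining cases}
The exchange in Lemma \ref{lem:exchange} uses the fact that two paths on a line must meet in order to change places. This fails for $d\ge2$, and we do not know whether the lower bound in Theorem \ref{thm:box} is exact there.

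Corollary \ref{cor:RVV} concerns paths that start from $\id$, as does the question in \cite{RVV}. We have not determined the largest energy needed to join two arbitrary permutons in the metric $W_2$. It is at least $\pi^2/6$. It is at most $2\kappa^2$, as one sees by coupling the two permutons independently and applying Lemma \ref{lem:mix} to each coordinate.

\appendix

\section{A lemma on nonnegative arrays}\label{app}

For $D:\{0,\dots,K\}^2\to\mathbb R$ and $1\le m,n\le K$, we set
\begin{equation}\label{eq:mixed}
\partial D(m,n):=D(m,n)-D(m-1,n)-D(m,n-1)+D(m-1,n-1).
\end{equation}
The following lemma adapts the maximal rectangle argument used for permutations in \cite[Section 2.1]{BB}.

\begin{lemma}\label{lem:array}
Suppose that $D\ge0$, that $D\not\equiv0$, and that $D(m,n)=0$ whenever $m$ or $n$ belongs to $\{0,K\}$. Then there are indices $1\le i<j\le K$ and $1\le k<l\le K$ such that
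\[
\partial D(i,l)<0,\qquad\partial D(j,k)<0,\qquad D(m,n)>0\ \text{ for }i\le m<j,\ k\le n<l .
\]
\end{lemma}

\begin{proof}
Let $i$ be the smallest index such that $D(i,\cdot)\not\equiv0$. Let $l-1$ be the largest index such that $D(i,l-1)>0$. Then $\partial D(i,l)=-D(i,l-1)<0$.

Consider the nonempty rectangles $\{i\le m<J,\ N\le n<l\}$ on which $D>0$, and choose one that is maximal under inclusion. Because $D$ vanishes on the boundary, we have $J\le K$ and $N\ge1$. By maximality, there are $m_0$ and $n_0$ with
\[
i\le m_0<J,\qquad N\le n_0<l,\qquad D(m_0,N-1)=0,\qquad D(J,n_0)=0 .
\]
A telescoping sum gives
\[
\sum_{m_0<m\le J}\ \sum_{N\le n\le n_0}\partial D(m,n)=-D(m_0,n_0)-D(J,N-1)<0 .
\]
So $\partial D(j,k)<0$ for some $m_0<j\le J$ and $N\le k\le n_0$. Then $i<j$ and $k<l$, and the rectangle $\{i\le m<j,\ k\le n<l\}$ is contained in the maximal one.
\end{proof}

\begin{thebibliography}{99}

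\bibitem{AF} L. Ambrosio and A. Figalli, Geodesics in the space of measure-preserving maps and plans, \emph{Arch. Ration. Mech. Anal.} 194 (2009), 421--462.

\bibitem{Arn} V. I. Arnold, Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension infinie et ses applications \`a l'hydrodynamique des fluides parfaits, \emph{Ann. Inst. Fourier} 16 (1966), 319--361.

\bibitem{AK} V. I. Arnold and B. A. Khesin, \emph{Topological Methods in Hydrodynamics}, Springer, 1998.

\bibitem{Ban} V. Bangert, Mather sets for twist maps and geodesics on tori, \emph{Dynamics Reported} 1 (1988), 1--56.

\bibitem{BFS} M. Bernot, A. Figalli and F. Santambrogio, Generalized solutions for the Euler equations in one and two dimensions, \emph{J. Math. Pures Appl.} 91 (2009), 137--155.

\bibitem{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter Groups}, Springer, 2005.

\bibitem{BFW} J. Borga, V. F\'eray and P. Winkler, Permutons, arXiv:2611.12104.

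\bibitem{Bre89} Y. Brenier, The least action principle and the related concept of generalized flows for incompressible perfect fluids, \emph{J. Amer. Math. Soc.} 2 (1989), 225--255.

\bibitem{Bre13} Y. Brenier, Remarks on the minimizing geodesic problem in inviscid incompressible fluid mechanics, \emph{Calc. Var. Partial Differential Equations} 47 (2013), 55--64.

\bibitem{DGS} B. Dacorogna, W. Gangbo and N. Sub\'ia, Sur une g\'en\'eralisation de l'in\'egalit\'e de Wirtinger, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 9 (1992), 29--50.

\bibitem{Dau} D. Dauvergne, The Archimedean limit of random sorting networks, \emph{J. Amer. Math. Soc.} 35 (2022), 1215--1267.

\bibitem{ER} Y. Eliashberg and T. Ratiu, The diameter of the symplectomorphism group is infinite, \emph{Invent. Math.} 103 (1991), 327--340.

\bibitem{KM} I. Kim and A. R. M\'esz\'aros, On nonlinear cross-diffusion systems: an optimal transport approach, \emph{Calc. Var. Partial Differential Equations} 57 (2018), Paper No. 79.

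\bibitem{KV} M. Kotowski and B. Vir\'ag, Large deviations for the interchange process on the interval and incompressible flows, \emph{Geom. Funct. Anal.} 32 (2022), 1357--1427.

\bibitem{Lin} P. Lindqvist, Some remarkable sine and cosine functions, \emph{Ricerche Mat.} 44 (1995), 269--290.

\bibitem{RVV} M. Rahman, B. Vir\'ag and M. Vizer, Geometry of permutation limits, \emph{Combinatorica} 39 (2019), 933--960; arXiv:1609.03891.

\bibitem{SZ1} S. Schiffer and M. Zizza, On incompressible flows in discrete networks and Shnirelman's inequality, preprint, 2024.

\bibitem{SZ2} S. Schiffer and M. Zizza, On Shnirelman's inequality in 2D: irreversible behavior and Euler--Lagrange variational formulation, arXiv:2609.31294.

\bibitem{Shn85} A. I. Shnirelman, The geometry of the group of diffeomorphisms and the dynamics of an ideal incompressible fluid, \emph{Mat. Sb.} 128 (1985), 82--109.

\bibitem{Shn94} A. I. Shnirelman, Generalized fluid flows, their approximation and applications, \emph{Geom. Funct. Anal.} 4 (1994), 586--620.

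\bibitem{Tch} A. H. Tchen, Inequalities for distributions with given marginals, \emph{Ann. Probab.} 8 (1980), 814--827.

\end{thebibliography}

\end{document}
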